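\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{nobeltProp}{Proposition \ref{nobelt}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\HH{\mathbb H}
\newcommand\calb{\mathcal B}
\newcommand\calo{\mathcal O}
\newcommand\dg{^\circ}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Volume of compact right-angled polyhedra]{Volume and combinatorics of compact right-angled hyperbolic polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a compact right-angled polyhedron in $\HH^3$ with $V$ vertices. Unless $P$ is the dodecahedron, its volume is at least $\frac{5v_3}{16}(V-6)$, where $v_3$ is the volume of the regular ideal tetrahedron. The coefficient is best possible, and for every $V$ the bound is within an absolute constant of the true minimum. The proof has two cases. If every belt of five faces surrounds a single face, a matching theorem produces an angle structure of large volume. If not, a belt can be pushed across $P$ one face at a time, with a definite gain in volume for each face. As a consequence we find the minimum and all the accumulation points of the set of ratios $\vol(P)/V$, which answers a question of Egorov and Vesnin.
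\end{abstract}

\maketitle

\section{Introduction}

A compact right-angled polyhedron in $\HH^3$ is determined by its combinatorial type, and its volume is known to be comparable to the number of its vertices. Our first theorem gives the optimal coefficient for the lower half of this comparison. We write $v_3=1.01494\ldots$ and $v_8=3.66386\ldots$ for the volumes of the regular ideal tetrahedron and octahedron.

\begin{theorem}\label{main}
Let $P$ be a compact right-angled polyhedron in $\HH^3$ with $V$ vertices. If $P$ is not the dodecahedron, then
$$\vol(P)\ \geq\ \frac{5v_3}{16}\,(V-6).$$
\end{theorem}

The dodecahedron, of volume $4.306\ldots$, falls short of this bound by $0.134\ldots$. The second theorem says that the bound determines the least volume up to a bounded error.

\begin{theorem}\label{least}
For each even $V\geq24$, the least volume $v(V)$ of a compact right-angled polyhedron in $\HH^3$ with $V$ vertices satisfies
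$$\frac{5v_3}{16}\,V-2\ <\ v(V)\ <\ \frac{5v_3}{16}\,V+4.$$
\end{theorem}

Linear bounds of this kind are due to Atkinson \cite[Theorem 2.3]{At}, who proved that
\begin{equation}\label{atkinson}
\frac{v_8}{32}\,(V-8)\ \leq\ \vol(P)\ <\ \frac{5v_3}{8}\,(V-10)
\end{equation}
and that the coefficient on the right is optimal. His lower bound combines the four color theorem with Miyamoto's inequality \cite{Miy} for manifolds with totally geodesic boundary. Repov\v s and Vesnin \cite{RV} improved it for $V\leq56$, and Inoue \cite{In1,In2} identified the $825$ polyhedra of least volume, but $v_8/32=0.114\ldots$ appears to be the best coefficient in the literature. Theorem \ref{main} replaces it by $5v_3/16=0.317\ldots$, the limiting volume per vertex of the L\"obell polyhedra \cite{Ve}. Since $\area(\partial P)=\frac\pi2(V-8)$, it follows that $\vol(P)>\frac{5v_3}{8\pi}\area(\partial P)$ for every $P$, and that this constant is optimal as well.

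Let $\Omega$ be the set of \emph{normalized volumes} $\vol(P)/V$ of compact right-angled polyhedra. Egorov and Vesnin \cite[Theorem 1.2]{EV} showed that $\Omega$ is discrete below $v_8/32$ and dense in $[5v_3/16,5v_3/8]$, and asked how it behaves in between. We obtain the following answer.

\begin{theorem}\label{spectrum}
For each $c<5v_3/16$, only finitely many compact right-angled polyhedra have normalized volume at most $c$. The set of accumulation points of $\Omega$ is exactly $[5v_3/16,5v_3/8]$. The least element of $\Omega$ is $0.2153\ldots$, and only the dodecahedron attains it.
\end{theorem}

The three theorems are deduced in Section \ref{sec:proofs}. It is convenient to count the number $F=V/2+2$ of faces, and to set
$$\mu=5v_3/8=0.634338\ldots,$$
so that the inequality of Theorem \ref{main} reads $\vol(P)\geq\mu(F-5)$. Its proof is an induction on $F$. The two cases are distinguished by the presence of an \emph{essential belt}: a prismatic cycle of five faces with at least two faces on each side.

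Section \ref{sec:prelim} introduces two kinds of cells, boxes and orthoschemes, whose volumes are concave functions of their angles. Section \ref{sec:boxes} cuts $P$ into boxes, so that any assignment of angles with the correct sums bounds $\vol(P)$ from below. This principle is familiar from the work of Colin de Verdi\`ere \cite{CdV} and Rivin \cite{Ri}; the difficulty is to find a good assignment. Section \ref{sec:nobelt} finds one by means of Hall's marriage theorem.

\begin{nobeltProp}
If $P$ has no essential belt and is not the dodecahedron, then $\vol(P)\geq\mu(F-5)$.
\end{nobeltProp}

Section \ref{sec:belt} treats essential belts. Inoue \cite{In1}, using the theorem of Agol, Storm and Thurston \cite{AST}, showed that volume does not increase when $P$ is split into two compact right-angled polyhedra along a prismatic circuit. A belt need not yield such a splitting, however, because it may lie in a long stack of parallel belts, each differing from the next in one face. The faces of the stack must also be paid for. We do so by layering the stack with orthoschemes, somewhat as punctured torus bundles are layered with ideal tetrahedra \cite{Gu}. The resulting estimate does not use \cite{AST}.

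\section{Geometric preliminaries}\label{sec:prelim}

Throughout, $P$ is a compact right-angled polyhedron with $F$ faces, and $K$ is the dual triangulation of $S^2$. Thus vertices of $K$ are faces of $P$. We write $d(u)$ for the degree of a vertex $u$ of $K$, and $N[u]$ for the set consisting of $u$ and its neighbors.

Call a simplicial triangulation of $S^2$ \emph{admissible} if it has more than four vertices, each $3$-cycle bounds a triangle, and each $4$-cycle has a chord. By the theorem of Pogorelov and Andreev \cite{Po,An1,RHD}, the admissible triangulations are exactly those dual to compact right-angled polyhedra, and each determines its polyhedron up to isometry. In an admissible triangulation all degrees are at least $5$, no four vertices are pairwise adjacent, and no cycle of length $3$ or $4$ has vertices on both sides.

\begin{definition}
A \emph{belt} is a $5$-cycle of $K$ without a chord; equivalently, it is a $5$-cycle with vertices on both sides. It is \emph{essential} if it has at least two vertices on each side.
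\end{definition}

An inessential belt is thus the link of a vertex of degree $5$.

We regard points of $\HH^3$ as future timelike rays in $\mathbb R^{3,1}$. Let $\Pi_u$ be the plane of the face $u$, and $e_u$ its outward unit normal. Since $P$ is compact, it consists of all rays $x$ with $\ip x{e_u}\leq0$ for every $u$. If $u$ and $v$ are adjacent then $\ip{e_u}{e_v}=0$. If they are distinct and nonadjacent, their planes are at a positive distance $\ell(u,v)$ \cite{An2}, and $\ip{e_u}{e_v}=-c$, where $c=\cosh\ell(u,v)$. In particular:
\begin{equation}\label{cone}
\text{if $x=\textstyle\sum_{u\in S}t_ue_u$ with all $t_u\geq0$, then $\ip x{e_w}\leq0$ for every $w\notin S$.}
\end{equation}
The common perpendicular $\lambda(u,v)$ of $\Pi_u$ and $\Pi_v$ runs from $e_v+ce_u$ to $e_u+ce_v$. By \eqref{cone} it lies in $P$. It is contained in each face adjacent to both $u$ and $v$, and its interior misses all other faces.

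The three outward normals at a vertex $x$ of $P$ form an orthonormal frame. We orient $K$ so that $\det(x,e_u,e_v,e_w)>0$ when $uvw$ is the positively oriented triangle dual to $x$. For any other face $b$ we have $\ip x{e_b}<0$, so $e_b$ is a positive multiple of $x$ modulo $e_u,e_v,e_w$. Hence
\begin{equation}\label{orient}
\det(e_b,e_u,e_v,e_w)>0\quad\text{if $uvw$ is positively oriented and $b\neq u,v,w$.}
\end{equation}

We next describe our two kinds of cells. Each has three \emph{essential} edges, and all of its other dihedral angles are right.

\begin{definition}\label{boxdef}
Let $e_0,\ldots,e_3$ be unit vectors such that $e_1,e_2,e_3$ are orthonormal and $\ip{e_0}{e_i}=-\cosh\ell_i<-1$ for $i=1,2,3$. The rays $\sum t_ie_i$ with $0\leq t_i\leq t_0\cosh\ell_i$ for $i=1,2,3$ form a projective cube, whose only vertex outside $\HH^3$ is $e_0$. A \emph{box} is such a cube, truncated by the plane $e_0^\perp$. Its \emph{base} is the truncation triangle, and its essential edges are the three edges perpendicular to the base, of lengths $\ell_1,\ell_2,\ell_3$.
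\end{definition}

The essential angles $\alpha,\beta,\gamma$ of a box are the angles of its base. The sides of the base satisfy $\cosh d_{ij}=\coth\ell_i\coth\ell_j$, so that $\tanh^2\ell_1=\cosh d_{23}/(\cosh d_{12}\cosh d_{13})$. It follows that the possible bases are exactly the acute hyperbolic triangles, and that
\begin{equation}\label{boxlength}
\tanh\ell_1=\sin\alpha\,\sqrt{\frac{\cos\alpha+\cos\beta\cos\gamma}{(\cos\beta+\cos\alpha\cos\gamma)(\cos\gamma+\cos\alpha\cos\beta)}}.
\end{equation}
We denote the volume of the box by $\calb(\alpha,\beta,\gamma)$. This is a symmetric function on the domain $0<\alpha,\beta,\gamma<\pi/2$, $\alpha+\beta+\gamma<\pi$.

\begin{definition}\label{orthodef}
Let $e_1,\ldots,e_4$ be a basis of unit vectors with $e_1\perp e_2$, $e_2\perp e_3$ and $e_3\perp e_4$, and with $\ip{e_i}{e_j}=-c_{ij}<-1$ for the other three pairs. The rays $\sum t_ie_i$ with $0\leq t_2\leq c_{24}t_4$ and $0\leq t_3\leq c_{13}t_1$ form a projective tetrahedron with vertices
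$$e_1,\qquad e_1+c_{13}e_3,\qquad e_4+c_{24}e_2,\qquad e_4.$$
An \emph{orthoscheme} is such a tetrahedron, truncated by $e_1^\perp$ and $e_4^\perp$. Its essential edges are the common perpendiculars of the pairs $(e_2^\perp,e_4^\perp)$, $(e_1^\perp,e_4^\perp)$ and $(e_1^\perp,e_3^\perp)$. We call their dihedral angles $\alpha$, $\beta$ and $\gamma$, in this order.
\end{definition}

These are the doubly truncated orthoschemes of \cite{Ke} whose truncating planes are disjoint. They exist exactly when $\alpha,\beta,\gamma>0$, $\alpha+\beta<\pi/2$ and $\beta+\gamma<\pi/2$. Let $\Lambda(x)=-\int_0^x\log|2\sin t|\,dt$, and define $\delta\in(0,\pi/2)$ by
$$\tan\delta=\frac{\sqrt{\cos^2\beta-\sin^2\alpha\sin^2\gamma}}{\cos\alpha\cos\gamma}.$$
Kellerhals' formula \cite[Theorem II]{Ke} gives the volume $\calo(\alpha,\beta,\gamma)=\calo(\gamma,\beta,\alpha)$ as
\begin{equation}\label{kellerhals}
\begin{split}
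\calo=\tfrac14\big[&\Lambda(\alpha+\delta)-\Lambda(\alpha-\delta)+\Lambda(\gamma+\delta)-\Lambda(\gamma-\delta)\\
&-\Lambda(\tfrac\pi2-\beta+\delta)+\Lambda(\tfrac\pi2-\beta-\delta)+2\Lambda(\tfrac\pi2-\delta)\big].
\end{split}
\end{equation}
The lengths of the essential edges satisfy
\begin{equation}\label{ortholength}
\tanh\ell_\alpha=\frac{\tan\alpha}{\tan\delta},\qquad \tanh\ell_\beta=\tan\beta\tan\delta,\qquad \tanh\ell_\gamma=\frac{\tan\gamma}{\tan\delta}.
\end{equation}

The next lemma is an instance of Schlenker's concavity theorem for hyperideal polyhedra \cite{Sch}. We include the short proof.

\begin{lemma}\label{concave}
The functions $\calb$ and $\calo$ extend to continuous concave functions on the closures of their domains. If $f$ is either of them, and a cell of that kind has essential angles $\theta=(\theta_i)$ and lengths $(\ell_i)$, then for every $\theta'$ in the closed domain,
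$$f(\theta)+\tfrac12\sum\theta_i\ell_i\ \geq\ f(\theta')+\tfrac12\sum\theta_i'\ell_i.$$
\end{lemma}

\begin{proof}
By Schl\"afli's formula $df=-\frac12\sum\ell_i\,d\theta_i$, so the Hessian of $f$ is $-\frac12(\partial\ell_i/\partial\theta_j)$. The lengths determine the Gram matrix of the four defining vectors, and the angles are smooth functions of this matrix. Hence the Hessian is nonsingular throughout the connected open domain. By \eqref{boxlength} and \eqref{ortholength}, the map $\theta\mapsto\ell$ extends smoothly to $\theta=0$, where its derivative is a positive multiple of the identity. So the Hessian is negative definite everywhere. A nonnegative concave function on the interior of a polytope extends continuously to the polytope \cite[Theorem 10.3]{Ro}. The displayed inequality says that the graph of $f$ lies below its tangent plane at $\theta$.
\end{proof}

\begin{lemma}\label{values}
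Set $T(x)=\Lambda(x)+\Lambda(\frac\pi2-x)$. On the closed domains,
\begin{align}
\calb(\alpha,\beta,\beta)&=2\,\calo(\beta,\tfrac\alpha2,\tfrac\pi4),\label{isosceles}\\
\calb(\tfrac\pi2,\beta,\gamma)&=\tfrac12T\big(\tfrac\pi4-\tfrac{\beta+\gamma}2\big)+\tfrac12T\big(\tfrac\pi4+\tfrac{\beta-\gamma}2\big).\label{right}
\end{align}
Moreover $\calo(45\dg,0,45\dg)=\mu$, $\calo(45\dg,30\dg,60\dg)=\mu/2$, and $\calb(90\dg,60\dg,30\dg)=2\mu/3$.
\end{lemma}

\begin{proof}
The plane of symmetry of a box with isosceles base cuts it into two orthoschemes. It bisects the angle $\alpha$ and the right angle between $e_2^\perp$ and $e_3^\perp$, and this gives \eqref{isosceles}.

By \eqref{boxlength}, as $\alpha\to\pi/2$ we have $\tanh\ell_2\to\sin\beta/\cos\gamma$ and $\tanh\ell_3\to\sin\gamma/\cos\beta$. Since $T'=\log\cot$, Schl\"afli's formula shows that the two sides of \eqref{right} have the same partial derivatives in $\beta$ and $\gamma$. By \eqref{isosceles} and \eqref{kellerhals}, both equal $2\Lambda(\pi/4)$ when $\beta=\gamma=0$.

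For the two stated values of $\calo$ we have $\delta=60\dg$. All three values now follow from the identities $\Lambda(30\dg)=v_3/2$, $\Lambda(60\dg)=v_3/3$ and $\Lambda(15\dg)+\Lambda(105\dg)=\frac12\Lambda(30\dg)$.
\end{proof}

Table \ref{table} lists the other values of $\calb$ that we need; its columns headed ``target'' are explained in Lemma \ref{triangle}. With one exception, each value is an evaluation of \eqref{right}, or of \eqref{isosceles} and \eqref{kellerhals}. The exception is the entry for $(0,45,60)$, which is the lower bound $\frac23\calb(0,45\dg,45\dg)+\frac13\calb(0,45\dg,90\dg)$ given by concavity.

\begin{table}[ht]
\begin{center}
\begin{tabular}{lll@{\qquad\qquad}lll}
angles & $\calb/\mu$ & target & angles & $\calb/\mu$ & target\\ \hline
$(60,60,60)$ & $1$ & $1$ & $(90,60,30)$ & $2/3$ & $2/3$\\
$(45,60,60)$ & $1.352$ & $23/18$ & $(90,60,22.5)$ & $0.826$ & $29/36$\\
$(45,45,60)$ & $1.582$ & $14/9$ & $(90,60,0)$ & $0.962$ & $8/9$\\
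$(0,60,60)$ & $1.656$ & $13/9$ & $(90,45,30)$ & $1.021$ & $17/18$\\
$(0,45,60)$ & $1.728$ & $31/18$ & $(90,45,22.5)$ & $1.097$ & $13/12$\\
$(0,45,45)$ & $2$ & $2$ & $(90,45,0)$ & $1.186$ & $7/6$\\
$(0,0,60)$ & $2.042$ & $17/9$ & $(90,0,30)$ & $4/3$ & $10/9$\\
$(0,0,45)$ & $2.194$ & $13/6$ & $(90,0,22.5)$ & $1.382$ & $5/4$\\
$(0,0,0)$ & $2.373$ & $7/3$ & $(90,0,0)$ & $1.443$ & $4/3$
\end{tabular}
\end{center}
\caption{Angles are in degrees. Decimals are rounded down, and the other entries are exact.}
\label{table}
\end{table}

The table and \eqref{isosceles} give
\begin{equation}\label{threequarters}
\calo(45\dg,0,60\dg)>\tfrac34\mu,\qquad \calo(45\dg,30\dg,45\dg)>\tfrac34\mu.
\end{equation}
Finally, \eqref{isosceles} and concavity between $(0,0,0)$ and $(90\dg,0,0)$ give, respectively,
\begin{equation}\label{seventytwo}
\calb(72\dg,45\dg,45\dg)>1.357\mu,\qquad \calb(72\dg,0,0)>1.62\mu.
\end{equation}

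\section{Decomposition into boxes}\label{sec:boxes}

Fix a vertex $b$ of $K$, with neighbors $n_1,\ldots,n_k$ in cyclic order. Let $D_b$ be the union of the triangles of $K$ which have no vertex in $N[b]$.

\begin{lemma}\label{disk}
$D_b$ is a disk, and its vertices are the $F-k-1$ vertices outside $N[b]$. Its boundary vertices are those adjacent to some $n_i$. Exactly $k$ of these are adjacent to two of the $n_i$, and the rest are adjacent to one.
\end{lemma}

\begin{proof}
Let $w_i\neq b$ be the apex of the second triangle on the edge $n_in_{i+1}$. If $u\notin N[b]$ is adjacent to $n_i$ and $n_j$, the $4$-cycle $b\,n_i\,u\,n_j$ has the chord $n_in_j$. Then $n_i$ and $n_j$ are consecutive and $u$ is the corresponding apex. As $k\geq5$, no such $u$ is adjacent to three of the $n_i$. The neighbors of $n_i$ outside $N[b]$ form a path from $w_{i-1}$ to $w_i$ of length $d(n_i)-4\geq1$. These $k$ paths therefore form a simple closed curve. It bounds the union of the triangles meeting $N[b]$, and $D_b$ is its other side.
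\end{proof}

We call the $w_i$ the \emph{corners} of $D_b$, and the remaining boundary vertices \emph{side vertices}. The \emph{prescribed angle} at a vertex of $D_b$ is $\pi/2$ at a corner, $\pi$ at a side vertex, and $2\pi$ at an interior vertex. For each vertex $u$ of $D_b$, let $o_u=e_u+\cosh\ell(b,u)\,e_b$ be the foot of $\lambda(b,u)$ in the face $b$. The triangulation in the next lemma is that of an orthogonal circle pattern, as in \cite[Chapter 13]{Th}.

\begin{lemma}\label{tiling}
The map $u\mapsto o_u$ extends to a homeomorphism from $D_b$ to the face $b$ which takes triangles to geodesic triangles, with the prescribed angle sum at each vertex. The part of $P$ which projects orthogonally to the triangle $o_uo_vo_w$ is the box defined by $e_b,e_u,e_v,e_w$. These boxes tile $P$.
\end{lemma}

\begin{proof}
Extend $u\mapsto o_u$ linearly over each triangle, in the Klein model of $\Pi_b$. Since $\det(e_b,o_u,o_v,o_w)=\det(e_b,e_u,e_v,e_w)$, it follows from \eqref{orient} that the image triangles are nondegenerate and coherently oriented. The point $o_u$ lies on the side $b\cap n_i$ exactly when $u$ is adjacent to $n_i$. So the $i$th path in $\partial D_b$ maps into the $i$th side and joins its endpoints, and $\partial D_b$ maps to the boundary of the face with degree one. A generic point of the face therefore has exactly one preimage. It follows that the triangles at each vertex $u$ cover a neighborhood of $o_u$ in the face exactly once. Thus the angle sums are as prescribed and the map is a local homeomorphism. Being generically one-to-one, it is a homeomorphism.

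The orthogonal projection $x\mapsto x-\ip x{e_b}e_b$ does not increase $\ip x{e_u}$ for $u\neq b$, so it takes $P$ to the face $b$. A point $t_0e_b+t_1e_u+t_2e_v+t_3e_w$ projects into $o_uo_vo_w$ exactly when $t_1,t_2,t_3\geq0$. Together with these conditions, the inequalities of the faces $b,u,v,w$ define the box. The inequalities of all other faces then hold by \eqref{cone}.
\end{proof}

An \emph{angle assignment} on a union $D'$ of triangles of $D_b$ gives to each triangle $t$ of $D'$ a triple of angles $\theta'_t$ in the closed domain of $\calb$. Summing Lemma \ref{concave} over the triangles yields our basic comparison.

\begin{proposition}\label{compare}
Let $\theta'$ be an angle assignment on $D'\subset D_b$, and let $H$ be the union of the boxes over $D'$. For each vertex $u$ of $D'$, let $\Theta_u$ and $\Theta_u'$ be the sums, over the triangles of $D'$, of the true and the assigned angles at $u$. Then
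$$\vol(H)+\tfrac12\sum_u(\Theta_u-\Theta'_u)\,\ell(b,u)\ \geq\ \sum_t\calb(\theta'_t).$$
In particular, an assignment on $D_b$ with the prescribed angle sums has $\sum_t\calb(\theta_t')\leq\vol(P)$. \qed
\end{proposition}

For example, the L\"obell polyhedron $L(k)$, $k\geq5$, has two $k$-gonal faces separated by two rings of $k$ pentagons. If $b$ is one of the $k$-gons then $D_b$ is a wheel with $k$ spokes, and by symmetry
\begin{equation}\label{lobell}
\vol(L(k))=k\,\calb(\tfrac{2\pi}k,\tfrac\pi4,\tfrac\pi4).
\end{equation}
The dodecahedron is $L(5)$.

\section{Volume with no essential belt}\label{sec:nobelt}

In this section $K$ has no essential belt and $P$ is not the dodecahedron. Then some vertex $b$ has degree $k\geq6$. We write $D=D_b$, and let $I$ be the set of interior vertices of $D$.

\begin{lemma}\label{nochord}
Two vertices of $\partial D$ which are adjacent in $K$ are consecutive on $\partial D$. Hence each vertex $w$ of $\partial D$ has at least $d(w)-4$ neighbors in $I$, and no triangle of $D$ has three vertices on $\partial D$.
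\end{lemma}

\begin{proof}
Let $v$ and $w$ be such vertices, adjacent to $n_i$ and $n_j$ respectively. If some neighbor of $b$ is adjacent to both, then $vw$ lies in its link and hence in $\partial D$. Suppose there is no such neighbor. Then $n_i$ and $n_j$ are not adjacent, since $n_i\,v\,w\,n_j$ would be a $4$-cycle without a chord. So $b\,n_i\,v\,w\,n_j$ is a belt. It is inessential, so some vertex is adjacent to $b$, $v$ and $w$, a contradiction. For the last sentence of the lemma, note that $w$ has two neighbors on $\partial D$ and at most two outside $D$, and that $\partial D$ has more than three vertices.
\end{proof}

If every triangle of $D$ were given angles of $60\dg$, each interior vertex of degree $5$ would be $60\dg$ short. The following lemma lets us make up the shortfall while each vertex borrows from at most one neighbor.

\begin{lemma}\label{hall}
There is a map $\sigma$ from $I$ to the vertices of $D$ such that $\sigma(v)\in N[v]$ for each $v\in I$, and each vertex $w$ has at most $d(w)-5$ preimages.
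\end{lemma}

\begin{proof}
For $X\subset I$ set $U=\bigcup_{x\in X}N[x]$. By Hall's marriage theorem, it suffices to prove that $|X|\leq\sum_{w\in U}(d(w)-5)$ for each $X$. We may enlarge $X$, without changing $U$, so that it contains every $v\in I$ with $N[v]\subset U$. Then each vertex of $Y=U-X$ has a neighbor outside $U$; for a vertex of $\partial D$, one of the $n_i$ is such a neighbor. The required inequality is
\begin{equation}\label{hallineq}
\sum_{x\in X}(6-d(x))\ \leq\ \sum_{y\in Y}(d(y)-5).
\end{equation}

Let $\Sigma$ be the set of triangles with a vertex in $X$. Gluing them along their common edges, and making no further identifications, we obtain a compact surface $S$ with no closed component. The interior vertices of $S$ are the vertices of $X$. Its boundary vertices correspond to \emph{fans}, that is, maximal sequences of consecutive triangles of $\Sigma$ about a vertex $y\in Y$. Let $t(f)$ be the number of triangles in a fan $f$. Call $f$ \emph{ordinary} if it is the only fan at $y$, and \emph{pinched} otherwise, and put
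$$\epsilon(f)=\begin{cases}d(y)-t(f)-2&\text{if $f$ is ordinary,}\\ 2&\text{if $f$ is pinched.}\end{cases}$$
The two triangles containing $y$ and a given neighbor outside $U$ are not in $\Sigma$. Hence $\epsilon(f)\geq0$, and if there are $m\geq2$ fans at $y$ then $d(y)\geq\sum t(f)+m+1$. Whatever the number of fans, we get
$$\sum_{f\text{ at }y}\big(t(f)-3+\epsilon(f)\big)\ \leq\ d(y)-5.$$
On the other hand, Euler's formula for $S$ reads
$$\sum_{x\in X}(6-d(x))=6\chi(S)+\sum_f(t(f)-3).$$
So \eqref{hallineq} will follow once we show that $\sum\epsilon(f)\geq6$, where the sum is over the fans of any one disk component $S_0$ of $S$.

Each boundary edge $e$ of $S_0$ lies in one triangle of $K$ outside $\Sigma$; let $z_e$ be the third vertex of that triangle. Suppose that consecutive boundary edges $e,e'$ meet at a fan $f$ at $y$. If $f$ is ordinary, join $z_e$ to $z_{e'}$ by the arc of the link of $y$ which avoids $f$. If $f$ is pinched, join them by the walk $z_e\,y\,z_{e'}$. In each case the length is $\epsilon(f)$, so we obtain a closed walk $\Gamma$ of length $\sum\epsilon(f)$. Modulo $2$, it is the boundary of a chain made of the triangles of $S_0$ and some triangles outside $\Sigma$ having a vertex in $Y$. Choose an interior vertex $x$ of $S_0$. The chain contains every triangle at $x$, and no triangle at $b$.

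Suppose that $\Gamma$ has length at most $5$. The boundary of the chain is then a nonzero mod $2$ cycle with at most five edges, so it is a simple closed curve, and it separates $x$ from $b$. It must therefore be a belt, and coincide with $\Gamma$. This belt is inessential and $d(b)\geq6$, so it is the link of $x$. Thus all vertices of $\Gamma$ lie in $U$. But $S_0$ has at least three fans, of which at most two are pinched. At an ordinary fan, $\Gamma$ passes through every neighbor of $y$ outside $U$. This is a contradiction.
\end{proof}

The angles obtained from $\sigma$ will have sum $180\dg$ in each triangle, and will be too large at the corners of $D$. The next lemma measures the volume gained by shrinking them.

\begin{lemma}\label{triangle}
Start from one of the triples $(60\dg,60\dg,60\dg)$, $(90\dg,60\dg,30\dg)$ and $(90\dg,90\dg,0)$, and let $g$ be $1$, $2/3$ or $0$ accordingly. Mark at most two entries, neither equal to $90\dg$. Form $\theta$ by keeping each entry $90\dg$, multiplying each marked entry by a number in $[0,\frac34]$, and multiplying each other entry by a number in $[0,1]$. Then
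$$\frac{\calb(\theta)}\mu\ \geq\ g+\frac{180\dg-\theta_1-\theta_2-\theta_3}{135\dg}+\sum_{i\text{ marked}}\frac{\theta_i}{270\dg}.$$
\end{lemma}

\begin{proof}
For $(90\dg,90\dg,0)$ the right side is zero. In the other cases, once the marks are chosen, $\theta$ ranges over a product of intervals. The left side is concave and the right side is affine, so it is enough to check the extreme points. Up to order these are the eighteen triples of Table \ref{table}, in which the marked nonzero entries are those equal to $45$ or $22.5$. The column ``target'' gives the right side.
\end{proof}

\begin{proposition}\label{nobelt}
If $P$ has no essential belt and is not the dodecahedron, then $\vol(P)\geq\mu(F-5)$.
\end{proposition}

\begin{proof}
Among the maps given by Lemma \ref{hall}, choose $\sigma$ with the greatest number $\phi$ of fixed points. For each $v\in I$ which is not fixed, draw an arrow from $v$ to $\sigma(v)$. There is no directed cycle of arrows, not even one of length two, since its vertices could all be made fixed. Also, the tail $v$ of an arrow has exactly $d(v)-5$ preimages, since otherwise $v$ could be made fixed. Each arrow lies in two triangles of $D$.

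Give each triangle three angles of $60\dg$. For each arrow on its boundary, add $30\dg$ to the angle at the tail and subtract $30\dg$ from the angle at the head. There are four possibilities, shown below. Here $g$ is as in Lemma \ref{triangle}, and the \emph{surplus} of a triangle with $j$ arrows is $g-(1-j/2)$.
\begin{center}
\begin{tabular}{llll}
arrows & angles & $g$ & surplus\\ \hline
none & $(60\dg,60\dg,60\dg)$ & $1$ & $0$\\
one & $(90\dg,60\dg,30\dg)$ & $2/3$ & $1/6$\\
two, forming a directed path & $(90\dg,60\dg,30\dg)$ & $2/3$ & $2/3$\\
two, with a common head & $(90\dg,90\dg,0)$ & $0$ & $0$
\end{tabular}
\end{center}
Let $n=F-k-1$ be the number of vertices of $D$, and let $s$ be the total surplus. There are $n+|I|-2$ triangles and $|I|-\phi$ arrows, so
$$\sum g=n-2+\phi+s.$$

We claim that $\phi+s\geq2/3$. We may assume that $\phi=0$ and that no triangle contains a directed path. Since $I\neq\emptyset$ by Lemma \ref{nochord}, there is an arrow. Suppose all arrows have the same head $w$. Then $w$ is not a tail, so $w\in\partial D$, and $|I|\leq d(w)-5$. This contradicts Lemma \ref{nochord}. Hence at least two vertices are heads of arrows. At each of them, some edges but not all point inward, so at least two triangles have exactly one edge pointing to that vertex. Such a triangle carries no second arrow. This gives four triangles with one arrow, and proves the claim.

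Now consider the angle sums. At a vertex lying in $t$ triangles of $D$, with $p$ outgoing and $q$ incoming arrows, the sum is $60\dg(t+p-q)$. It equals $360\dg$ at the tail of an arrow, and is at least $360\dg$ at a fixed vertex, where $q\leq d-6$. At a side vertex $t=d-2$, so the sum is at least $180\dg$. At a corner $t=d-3$, so it is at least $120\dg$. Multiply all the angles at each vertex by the factor which makes their sum the prescribed angle. This factor is at most $1$ everywhere and at most $3/4$ at corners. It equals $1$ at tails of arrows, which are the only vertices where an angle of $90\dg$ occurs.

Mark the angles at the corners. By Lemma \ref{nochord}, Lemma \ref{triangle} applies to every triangle. The marked angles add up to $90\dg k$. The quantities $180\dg-\theta_1-\theta_2-\theta_3$ add up to $90\dg(k-4)$, as they do for the true angles, the face $b$ having area $(k-4)\pi/2$. Proposition \ref{compare} now gives
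$$\frac{\vol(P)}\mu\ \geq\ \Big(n-2+\frac23\Big)+\frac23(k-4)+\frac k3\ =\ n+k-4\ =\ F-5.\qedhere$$
\end{proof}

\section{With an essential belt}\label{sec:belt}

In this section $C=c_1c_2c_3c_4c_5$ denotes an essential belt, with indices modulo $5$, together with a choice of one side as its \emph{past}. The other side is its \emph{future}. Let $n(C)$ be the number of vertices in the past, not counting those of $C$, and let $\bar C$ be the same belt with the two sides exchanged. Thus
\begin{equation}\label{count}
n(C)+n(\bar C)=F-5.
\end{equation}
We write $\lambda_i=\lambda(c_{i-1},c_{i+1})$, a segment in the face $c_i$, and $\ell_i$ for its length.

Suppose that a vertex $u\notin C$ is adjacent to $c_{i-1}$ and $c_{i+1}$. Since $4$-cycles have chords, $u$ is adjacent to $c_i$. If it were adjacent to a fourth vertex of $C$, the same argument would make it adjacent to all five, and $C$ would be inessential. So:
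\begin{equation}\label{three}
\text{the neighbors of such a vertex $u$ on $C$ are exactly $c_{i-1},c_i,c_{i+1}$.}
\end{equation}
For each $i$ there is at most one such $u$, since two would be adjacent to each other as well as to $c_i$ and $c_{i+1}$. Let $A^-(C)$ and $A^+(C)$ be the sets of indices $i$ for which $u$ exists and lies in the past or in the future, respectively. These sets are disjoint. Neither contains two consecutive indices $i,i+1$, for the apex of a triangle on $c_ic_{i+1}$ would then violate \eqref{three}. In particular each has at most two elements.

If $i$ lies in one of these sets, then $\lambda_i$ is the edge of $P$ between $c_i$ and $u$. Otherwise $\lambda_i$ crosses the interior of the face $c_i$. Put $a_i(C)=0$ for $i\in A^-(C)$, and $a_i(C)=\pi/2$ otherwise. In all cases
\begin{equation}\label{total}
\text{the dihedral angle of $P$ along $\lambda_i$ is $a_i(C)+a_i(\bar C)$.}
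\end{equation}

Let $i,j$ be nonconsecutive indices, say $\{i,j\}=\{h-1,h+1\}$. The plane spanned by the normals of $c_h$, $c_{h+2}$ and $c_{h+3}$ contains $\lambda_i$ and $\lambda_j$, and meets $P$ in a right-angled pentagon. (This is a counterpart of the right-angled hexagons spanned by return paths in \cite{KM} and \cite[Section 2]{DS}.) To describe the two pieces into which it cuts $P$, take $b=c_h$ in Section \ref{sec:boxes}. The belt meets $D_b$ in the edge $c_{h+2}c_{h+3}$ alone. This edge has its ends on $\partial D_b$, and by \eqref{three} both triangles on it belong to $D_b$. It therefore cuts $D_b$ into a disk $D_{ij}$ in the past and a disk in the future. By Lemma \ref{tiling}, the boxes over $D_{ij}$ fill one of the two pieces, which we call $H_{ij}$.

If $C$ is numbered so that the past triangles $c_mc_{m+1}u$ are positively oriented, and $e_m$ denotes the normal of $c_m$, then \eqref{orient} identifies this piece as
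\begin{equation}\label{halfspace}
H_{ij}=\{x\in P:\det(e_h,e_{h+2},e_{h+3},x)\geq0\}.
\end{equation}

\begin{definition}
Let $\theta_i$ and $\theta_j$ be the dihedral angles of $H_{ij}$ along $\lambda_i$ and $\lambda_j$. We set
$$W_{ij}(C)=\vol(H_{ij})+\tfrac12\big(\theta_i-a_i(C)\big)\ell_i+\tfrac12\big(\theta_j-a_j(C)\big)\ell_j.$$
\end{definition}

This quantity is symmetric in $i,j$ and does not depend on the orientation of $K$. By \eqref{total},
\begin{equation}\label{sum}
W_{ij}(C)+W_{ij}(\bar C)=\vol(P).
\end{equation}
The next two lemmas describe how it changes with the indices and with the belt.

\begin{lemma}\label{move}
Let $\{j,j'\}=\{i-2,i+2\}$, and suppose that $j\in A^-(C)$ or $j'\in A^+(C)$. Then for every $(\alpha,\beta,\gamma)$ in the closed domain of $\calo$,
$$W_{ij'}-W_{ij}\ \geq\ \calo(\alpha,\beta,\gamma)-\tfrac12(\tfrac\pi2-\alpha)\ell_j+\tfrac12\beta\,\ell_i-\tfrac12(\tfrac\pi2-\gamma)\ell_{j'}.$$
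\end{lemma}

\begin{proof}
After renumbering, and reversing the orientation of space if necessary, we may assume that $(i,j,j')=(5,3,2)$ and that \eqref{halfspace} holds. We first show that $\Delta=\det(e_1,e_2,e_3,e_4)$ is positive.

If $3\in A^-$, let $u$ be the past vertex adjacent to $c_2,c_3,c_4$. Then $e_1\equiv\ip{e_1}{e_u}e_u$ modulo $e_2,e_3,e_4$, and $\ip{e_1}{e_u}<0$ by \eqref{three}. The triangle $c_2c_3u$ is positively oriented, so by \eqref{orient},
$$\Delta=-\ip{e_1}{e_u}\det(e_4,e_2,e_3,e_u)>0.$$
If $2\in A^+$, let $u$ be the future vertex adjacent to $c_1,c_2,c_3$. Now $c_3c_2u$ is positively oriented, and in the same way $\Delta=-\ip{e_4}{e_u}\det(e_1,e_3,e_2,e_u)>0$.

Write $x=t_1e_1+\cdots+t_4e_4$. Since $\det(e_4,e_1,e_2,x)=-t_3\Delta$ and $\det(e_1,e_3,e_4,x)=t_2\Delta$, we have
$$H_{35}=P\cap\{t_3\leq0\},\qquad H_{25}=P\cap\{t_2\geq0\}.$$
On $P$ we have $0\geq\ip x{e_5}=t_2\ip{e_2}{e_5}+t_3\ip{e_3}{e_5}$, so $t_3\leq0$ implies $t_2\geq0$. Thus $H_{25}$ is the union of $H_{35}$ and $O=P\cap\{t_2,t_3\geq0\}$, and these two have disjoint interiors. The conditions $t_2,t_3\geq0$ and the inequalities of the faces $c_1,\ldots,c_4$ define the orthoscheme of Definition \ref{orthodef}, on which the other inequalities of $P$ hold by \eqref{cone}. So $O$ is this orthoscheme. Let $\alpha_0,\beta_0,\gamma_0$ be its angles along its essential edges $\lambda_3,\lambda_5,\lambda_2$.

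The hypothesis implies that $3\notin A^+$ and $2\notin A^-$, because $A^-$ and $A^+$ are disjoint and contain no consecutive indices. We compare angles along the three edges.
\begin{itemize}
\item Along $\lambda_5$, the angle of $H_{25}$ exceeds that of $H_{35}$ by $\beta_0$.
\item Near $\lambda_3$ we have $t_2>0$, so $H_{35}$ and $O$ together fill $P$ there. By \eqref{total}, the angle of $H_{35}$ is $a_3+\frac\pi2-\alpha_0$.
\item Near $\lambda_2$ we have $t_3>0$, so the angle of $H_{25}$ is $\gamma_0$. Also $a_2=\frac\pi2$.
\end{itemize}
Hence the asserted inequality holds with equality for $(\alpha_0,\beta_0,\gamma_0)$. The general case follows from Lemma \ref{concave}.
\end{proof}

If $i\in A^+(C)$, to \emph{flip} $C$ at $i$ is to replace $c_i$ by the future vertex $u$ adjacent to $c_{i-1}$ and $c_{i+1}$, the old vertex $c_i$ joining the past.

\begin{lemma}\label{flip}
The result $C'$ of a flip at $i$ is an essential belt, with $n(C')=n(C)+1$ and $i\in A^-(C')$. Let $j=i\pm2$. Then $j\in A^-(C')$ if and only if $j\in A^-(C)$, and likewise for $A^+$. The lengths $\ell_i$ and $\ell_j$ are unchanged, and
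$$W_{ij}(C')=W_{ij}(C)+\tfrac\pi4\ell_i.$$
\end{lemma}

\begin{proof}
By \eqref{three}, $C'$ is a belt. If its future contained just one vertex, $u$ would have degree $4$; so $C'$ is essential. The past vertex $c_i$ shows that $i\in A^-(C')$. The vertices $c_{j-1}$ and $c_{j+1}$ are not changed by the flip, and neither $c_i$ nor $u$ is adjacent to both. This gives the statement about $A^\pm$. Finally $\lambda_i$, $\lambda_j$ and the piece \eqref{halfspace} do not involve the $i$th vertex. So the only change in the definition of $W_{ij}$ is that $a_i$ drops from $\pi/2$ to $0$.
\end{proof}

For a set $A$ of indices with no two consecutive, define $W_A$ by
$$W_{\{i,j\}}=W_{ij},\qquad W_{\{i\}}=\tfrac12(W_{i,i+2}+W_{i,i-2}),\qquad W_\emptyset=W_{13}.$$
Abbreviate $L_i=\pi\ell_i/24$, and set
$$\Phi(C)=W_{A^-}-\sum_{i\in A^-}\Big(3L_i-\frac\mu2\Big),\qquad \Psi(C)=W_{A^+}+\sum_{i\in A^+}\Big(3L_i-\frac\mu2\Big).$$
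By \eqref{sum},
\begin{equation}\label{phipsi}
\Phi(C)+\Psi(\bar C)=\vol(P).
\end{equation}
We will show that $\Phi$ grows by at least $\mu$ per flip, provided that the flips are made in a suitable order.

\begin{definition}
The belt $C$ is \emph{settled} if $A^+=\emptyset$, or $|A^-|=2$, or $A^-=\{i\}$ and $A^+\subset\{i-1,i+1\}$.
\end{definition}

\begin{lemma}\label{flipall}
Suppose that $A^+(C)\neq\emptyset$, and that each index of $A^-(C)$ is consecutive to each index of $A^+(C)$. Then flipping at all the indices of $A^+(C)$ gives a settled belt $C'$ with $\Phi(C')=\Psi(C)+\mu\,|A^+(C)|$.
\end{lemma}

\begin{proof}
Put $A=A^+(C)$. By Lemma \ref{flip} the flips can be made in succession, and $A^-(C')=A$. If $A=\{i\}$, the same lemma shows that $i\pm2\notin A^+(C')$. So $C'$ is settled. It also shows that $W_A(C')=W_A(C)+\sum_{i\in A}6L_i$, which is the stated identity.
\end{proof}

\begin{lemma}\label{step}
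If $C$ is settled and $A^+(C)\neq\emptyset$, then there is a settled belt $C'$ with $n(C')>n(C)$ and
$$\Phi(C')-\mu\,n(C')\ \geq\ \Phi(C)-\mu\,n(C).$$
\end{lemma}

\begin{proof}
Up to a dihedral symmetry of the indices there are four cases. Each displayed inequality is an instance of Lemma \ref{move}, with the angles $(\alpha,\beta,\gamma)$ shown beside it. The values of $\calo$ come from Lemma \ref{values} and \eqref{threequarters}.

\smallskip
\noindent\textbf{Case I: $A^-=\{1,3\}$ and $4\in A^+$.} We have
\begin{align*}
W_{14}-W_{13}&\geq\mu-3L_3-3L_4 &&(45\dg,0,45\dg).
\end{align*}
Flip at $4$ only. Then $A^-(C')=\{1,4\}$, so $C'$ is settled, and
$$\Phi(C')=W_{14}(C)-3L_1+3L_4+\mu\ \geq\ W_{13}(C)-3L_1-3L_3+2\mu=\Phi(C)+\mu.$$

In the other three cases Lemma \ref{flipall} applies. It is then enough to show that $\Psi(C)\geq\Phi(C)$, that is, that
\begin{equation}\label{goal}
W_{A^+}-W_{A^-}\ \geq\sum_{i\in A^-\cup A^+}\Big(\frac\mu2-3L_i\Big).
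\end{equation}

\noindent\textbf{Case II: $A^-=\{1\}$ and $A^+=\{2\}$.} We have
\begin{align*}
W_{24}-W_{14}&\geq\mu-3L_1-3L_2 &&(45\dg,0,45\dg),\\
W_{35}-W_{13}&\geq\tfrac12\mu-3L_1+2L_3-2L_5 &&(45\dg,30\dg,60\dg),\\
W_{25}-W_{35}&\geq\tfrac12\mu-2L_3+2L_5-3L_2 &&(60\dg,30\dg,45\dg).
\end{align*}
Half the sum of these is \eqref{goal}.

\smallskip
\noindent\textbf{Case III: $A^-=\{1,3\}$ and $A^+=\{2\}$.} We have
\begin{align*}
W_{14}-W_{13}&\geq\tfrac34\mu-3L_3-2L_4 &&(45\dg,0,60\dg),\\
W_{24}-W_{14}&\geq\tfrac34\mu-3L_1+2L_4-3L_2 &&(45\dg,30\dg,45\dg).
\end{align*}
Thus $W_{24}-W_{13}\geq\frac32\mu-3(L_1+L_2+L_3)$. The reflection of the indices which fixes $2$ gives the same bound for $W_{25}-W_{13}$, and the average of the two is \eqref{goal}.

\smallskip
\noindent\textbf{Case IV: $A^-=\{2\}$ and $A^+=\{1,3\}$.} We have
\begin{align*}
W_{14}-W_{24}&\geq\tfrac34\mu-3L_2+2L_4-3L_1 &&(45\dg,30\dg,45\dg),\\
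W_{13}-W_{14}&\geq\tfrac34\mu-2L_4-3L_3 &&(60\dg,0,45\dg).
\end{align*}
Adding, reflecting and averaging as in Case III gives \eqref{goal}.
\end{proof}

It remains to treat the two ends of the stack, and this is where the induction enters.

\begin{lemma}\label{end}
Suppose that Theorem \ref{main} holds for polyhedra with fewer than $F$ faces. If $A^-(C)=\emptyset$, then $\Psi(C)\geq\mu\,n(C)$.
\end{lemma}

\begin{proof}
Let $K'$ be obtained from $K$ by replacing the future of $C$ with a single vertex $z$ joined to $c_1,\ldots,c_5$. Deleting $z$ from $K'$ leaves an induced subgraph of $K$, so the $3$-cycles and $4$-cycles avoiding $z$ satisfy the conditions for admissibility. A $3$-cycle through $z$ bounds a triangle because $C$ has no chord. A chordless $4$-cycle through $z$ would have the form $z\,c_{i-1}\,u\,c_{i+1}$ with $u$ in the past, which is excluded by $A^-(C)=\emptyset$. So $K'$ is admissible. It is dual to a compact right-angled polyhedron $P'$ with $n(C)+6<F$ faces.

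Let $\{i,j\}=\{h-1,h+1\}$. The disk $D_{c_h}$ formed in $K'$ is exactly $D_{ij}$. In it $c_{h+2}$ and $c_{h+3}$ are corners, and every other vertex has the same prescribed angle as in $K$. The true angles of the boxes of $P'$ therefore form an angle assignment on $D_{ij}$, for which Proposition \ref{compare} reads
$$W_{ij}(C)\ \geq\ \vol(P').$$
This holds for all five pairs, so $\Psi(C)\geq\vol(P')-\frac\mu2|A^+|$. If $P'$ is not the dodecahedron, then $\vol(P')\geq\mu(n(C)+1)$ by hypothesis, and the lemma follows.

Suppose $P'$ is the dodecahedron. Then $n(C)=6$, and $\vol(P')>6.5\mu$ by \eqref{lobell} and \eqref{seventytwo}. This suffices unless $A^+$ has two elements $i,j$. In that case the assignment on $D_{ij}$ consists of five triangles with angles $(72\dg,45\dg,45\dg)$. In the triangle on the edge $c_{h+2}c_{h+3}$, change both angles of $45\dg$ to $0$. Proposition \ref{compare} and \eqref{seventytwo} now give
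$$\Psi(C)+\mu=W_{ij}+3L_i+3L_j\ \geq\ 4\,\calb(72\dg,45\dg,45\dg)+\calb(72\dg,0,0)\ >\ 7\mu.\qedhere$$
\end{proof}

\begin{proposition}\label{withbelt}
Suppose that Theorem \ref{main} holds for polyhedra with fewer than $F$ faces. If $P$ has an essential belt, then $\vol(P)\geq\mu(F-5)$.
\end{proposition}

\begin{proof}
Choose an essential belt $C_0$ with $n(C_0)$ least. Then $A^-(C_0)=\emptyset$, since otherwise a flip of $\bar C_0$ would produce a belt with smaller past. By Lemma \ref{end}, $\Psi(C_0)\geq\mu\,n(C_0)$. It follows that there is a settled belt $C$ with
$$\Phi(C)\geq\mu\,n(C).$$
Indeed, if $A^+(C_0)=\emptyset$ then $\Phi(C_0)=\Psi(C_0)$ and we take $C=C_0$; otherwise we apply Lemma \ref{flipall} to $C_0$.

Among the settled belts with this property, choose $C$ with $n(C)$ greatest. By Lemma \ref{step}, $A^+(C)=A^-(\bar C)$ is empty. So Lemma \ref{end} applies to $\bar C$, and \eqref{phipsi} and \eqref{count} give
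$$\vol(P)=\Phi(C)+\Psi(\bar C)\ \geq\ \mu\,n(C)+\mu\,n(\bar C)=\mu(F-5).\qedhere$$
\end{proof}

\section{Assembling the estimates}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $F$. If $P$ has no essential belt we apply Proposition \ref{nobelt}, and otherwise Proposition \ref{withbelt}. In either case $\vol(P)\geq\mu(F-5)=\frac{5v_3}{16}(V-6)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{least}]
The lower bound follows from Theorem \ref{main}, since $6\cdot5v_3/16<2$. For the upper bound, note that $\calb$ is decreasing in each angle, by Schl\"afli's formula. If $V=4k$, then \eqref{lobell} gives
$$v(V)\leq\vol(L(k))<k\,\calb(0,45\dg,45\dg)=2k\mu=\frac{5v_3}{16}V.$$

Let $V=4k+2$ with $k\geq6$. In the triangulation dual to $L(k)$, let $r_1,\ldots,r_k$ be the rim of the wheel $D_b$. Replace the hub by two adjacent vertices, one joined to $r_1,\ldots,r_4$ and the other to $r_4,\ldots,r_k,r_1$. The result is admissible, and is dual to a polyhedron $P$ with $V$ vertices. Its disk $D_b$ consists of $k$ triangles on the rim edges and two more triangles, and all the $r_i$ are corners.

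By \eqref{boxlength}, the tangent plane of the concave function $\calb(0,\cdot,\cdot)$ at $(\frac\pi4,\frac\pi4)$ gives
$$\calb(\alpha,\beta,\gamma)\leq\calb(0,\beta,\gamma)\leq2\mu+\tfrac12\ell_0\,(\tfrac\pi2-\beta-\gamma),\qquad \ell_0=\tanh^{-1}(1/\sqrt3)<0.66.$$
Apply this to each rim triangle, with $\beta$ and $\gamma$ the angles at its two corners. The terms $\frac\pi2-\beta-\gamma$ add up to the sum of the angles at $r_1$ and $r_4$ in the two remaining triangles, which is less than $\pi$. The boxes over those two triangles each have volume less than $\calb(0,0,0)<1.51$. Hence
$$\vol(P)<2k\mu+0.33\pi+3.02<(2k+1)\mu+4=\frac{5v_3}{16}V+4.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectrum}]
By Theorem \ref{main}, a polyhedron other than the dodecahedron has normalized volume at least $\frac{5v_3}{16}(1-6/V)$. If this is at most $c<5v_3/16$, then $V$ is bounded, and only finitely many combinatorial types occur. Thus $\Omega$ has no accumulation point below $5v_3/16$. It has none above $5v_3/8$ by \eqref{atkinson}, and it is dense in $[5v_3/16,5v_3/8]$ by \cite[Theorem 1.2]{EV}.

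Since all degrees in $K$ are at least $5$, we always have $V\geq20$. So each polyhedron other than the dodecahedron has normalized volume at least $\frac{5v_3}{16}\cdot\frac7{10}>0.222$. That of the dodecahedron is $4.306\ldots/20=0.2153\ldots$.
\end{proof}

\end{document}
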